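\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{A short proof for screening\\ in digital monopolies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a product can be copied and degraded for free, the cost of a menu is the cost of its best version. Dall'Ara and Sartori (2026) show that a monopolist with this technology truncates the virtual-surplus maximizer at a cap, and that the cap falls short of the efficient quality. This paper derives their theorem from one tangent-line inequality. The marginal cost of the cap is divided among buyer types, as the cost of capacity is divided among periods in peak-load pricing, and optimality is then checked type by type. No value function is needed. The same inequality solves the planner's problem and covers general preferences and non-regular type distributions.
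\end{abstract}
\noindent Keywords: Screening, Digital Goods, Peak-Load Pricing.\\
JEL codes: D42, D82, L12.

\section{Introduction}

Software, data, and financial reports are sold in tiers, yet only the top tier has to be built. The others are obtained by switching off features or withholding detail. This technology departs from the model of Mussa and Rosen (1978), in which each buyer's quality carries its own cost and the seller can optimize one type at a time.

Dall'Ara and Sartori (2026, henceforth DS) solve the screening problem in which cost depends on the highest quality alone. Their main theorem (Proposition 2 in DS) has three parts. Each type receives the quality that maximizes his virtual surplus, up to a common cap. At the cap, marginal cost equals the marginal utility of the lowest type who receives the cap, times the mass of such types. And the cap is strictly below the efficient quality. Because the cost links all types, their proof solves an auxiliary problem for every possible cap, shows that the resulting value is concave and differentiable, and then maximizes over caps.

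In this paper, we show that a type-by-type comparison suffices. Given a candidate cap, charge each type his marginal virtual surplus at the cap if it is positive, and nothing otherwise. Choose the cap at which the charges add up to marginal cost. By concavity, an allocation with a higher top quality gains from each type at most his charge per extra unit, and an allocation with a lower top quality loses at least his charge per unit removed. By convexity of the cost, neither change pays. This observation gives existence, optimality, and uniqueness together. The planner follows the same rule with marginal utility in place of marginal virtual surplus, so her charges are larger and her cap is higher.

\paragraph{Outline} After a review of earlier work, Section \ref{sec:model} states the theorem and the lemma behind it. Section \ref{sec:ext} covers the two generalizations given in the appendix of DS. Proofs are collected in Appendix \ref{app:proofs}; that of the main theorem is complete by the end of Appendix \ref{app:main} and invokes no result from the literature.

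\paragraph{Related literature} The model and the theorem are due to DS, whose paper develops Sartori (2018) and builds on the damaged goods of Deneckere and McAfee (1996). Chen and Seshadri (2007) and Chellappa and Mehra (2018) also study sellers of information goods who invest in a top quality and then version it. Our contribution is the proof.

The idea of the charges is borrowed from peak-load pricing (Steiner, 1957; Boiteux, 1960), in which only the periods that exhaust capacity pay for it, and their payments sum to its marginal cost. It is also a form of the rule for public goods in Samuelson (1954). We treat types as periods and virtual surplus as the benefit from output. The reduction to virtual surplus, and the ironing in Section \ref{sec:iron}, are those of Mussa and Rosen (1978) and Myerson (1981). Cornelli (1996) weighs the sum of the virtual values of served buyers against the fixed cost of a single-quality good, and Meisner and Pillath (2024) add network effects to her model.

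Another route to the theorem is the demand-profile method, which prices each quality increment separately (Goldman, Leland, and Sibley, 1984; Wilson, 1993). DS use it to interpret their formula for marginal revenue; Yang (2026) and Liu, Ma, and Xiao (2026) apply it to other screening problems. Section \ref{sec:disc} compares the arguments.

\section{Model and results}\label{sec:model}

\subsection{Model}\label{sec:setup}

The setting is that of DS. Buyers have total mass one and privately known types $\theta\in\Theta=[0,1]$. The type distribution $F$ has a continuous and positive density $f$, and the virtual value $\varphi(\theta)=\theta-(1-F(\theta))/f(\theta)$ is nondecreasing.\footnote{In this section the density may also vanish at $0$ or $1$. Define $\varphi$ there by its limit, and set $\bm\beta(0)=0$ below if $\varphi(0)=-\infty$. The proofs are unchanged, because $\varphi f$ remains bounded.} We write $\E$ for the expectation over types, $z_+$ for $\max\{z,0\}$, and numerical subscripts for partial derivatives.

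A buyer who pays $t$ for quality $q\in Q=\mathbb R_+$ obtains $u(q,\theta)-t$, with $u(q,\theta)=g(q)+\theta q$. The function $g$ is continuous, increasing, strictly concave, and differentiable on $(0,\infty)$, with $g(0)=0$, $g'(0+)=\infty$, and $g'(\infty)=0$. The function $c$ is increasing, strictly convex, and differentiable, with $c'(0)=0$ and $c'(\infty)=\infty$. Being monotone derivatives, $g'$ and $c'$ are continuous. An \emph{allocation} is a measurable $\bm q\colon\Theta\to Q$, and it costs $c(\sup\bm q)$. We consider only bounded allocations, as the others have infinite cost.

\subsection{Efficiency}

We call an allocation \emph{efficient} if it maximizes $\E[u(\bm q(\theta),\theta)]-c(\sup\bm q)$.

\begin{proposition}[DS, Proposition 1]\label{prop:eff}
The equation $g'(q)+\E[\theta]=c'(q)$ has exactly one solution $q^\star>0$. An allocation is efficient if and only if it never exceeds $q^\star$ and equals $q^\star$ almost everywhere.
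\end{proposition}

Every buyer values an improvement of the product, so the planner withholds it from no one and counts the marginal utility of all types.

\subsection{The monopolist allocation}

A mechanism $(\bm q,t)$, with $t\colon\Theta\to\mathbb R$, is \emph{feasible} if
\[
u(\bm q(\theta),\theta)-t(\theta)\ge\max\{0,\ u(\bm q(\theta'),\theta)-t(\theta')\}\quad\text{for all }\theta,\theta'\in\Theta.
\]
An allocation is \emph{monopolist} if it is part of a mechanism that maximizes $\E[t(\theta)]-c(\sup\bm q)$ among feasible mechanisms. Let $J(q,\theta)=g(q)+\varphi(\theta)q$ be the virtual surplus.

The planner and the seller can be treated together. Call $K\colon Q\times\Theta\to\mathbb R$ a \emph{surplus} if it is measurable, concave in $q$, differentiable in $q$ for $q>0$, and has a finite expectation along every allocation. Define
\[
\Pi_K(\bm q)=\E[K(\bm q(\theta),\theta)]-c(\sup\bm q),\qquad m_K(q)=\E[K_1(q,\theta)_+].
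\]
The planner maximizes $\Pi_u$. By the envelope formula (Lemma \ref{lem:env}), the seller maximizes $\Pi_J$ over nondecreasing allocations.

\begin{lemma}\label{lem:key}
Let $K$ be a surplus, and let $x>0$ satisfy $m_K(x)=c'(x)$. Let $\hat{\bm q}$ be an allocation such that $\hat{\bm q}(\theta)$ maximizes $K(\cdot,\theta)$ on $[0,x]$ for every $\theta$. Then $\bm q$ maximizes $\Pi_K$ if and only if $\bm q\le x$ everywhere and $K(\bm q(\theta),\theta)=K(\hat{\bm q}(\theta),\theta)$ almost everywhere. Every maximizer has $\sup\bm q=x$.
\end{lemma}

The charge of type $\theta$ is $K_1(x,\theta)_+$. The lemma rests on the fact that, for any allocation $\bm q$ bounded above by $s$,
\begin{equation}\label{eq:key}
K(\bm q(\theta),\theta)-K(\hat{\bm q}(\theta),\theta)\le K_1(x,\theta)_+\,(s-x).
\end{equation}
For a type with a positive charge, the right side comes from the tangent to his surplus at $x$. A type with no charge is already at the peak of his surplus. Averaged over types, the right side is $c'(x)(s-x)$, which is at most the change in cost.

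\begin{definition}
Let $\bm\beta(\theta)$ be the maximizer of $J(\cdot,\theta)$ on $Q$ if $\varphi(\theta)<0$, and let $\bm\beta(\theta)=\infty$ otherwise. Let $b(q)=\inf\{\theta\in\Theta\mid\bm\beta(\theta)\ge q\}$.
\end{definition}

\begin{proposition}[DS, Proposition 2]\label{prop:mon}
The equation
\begin{equation}\label{eq:cap}
(1-F(b(q)))(g'(q)+b(q))=c'(q)
\end{equation}
has exactly one solution $q^M$, and $0<q^M<q^\star$. The allocation $\bm q^M(\theta)=\min\{\bm\beta(\theta),q^M\}$ is monopolist. Another allocation is monopolist if and only if it coincides with $\bm q^M$ on $(0,1]$ and does not exceed $\bm q^M$ at $0$.
\end{proposition}

The left side of \eqref{eq:cap} is the total charge $m_J(q)$. Virtual values lie below types, so $m_J$ lies below $m_u$ and meets marginal cost earlier. The last sentence makes uniqueness precise: the only freedom concerns the lowest type, who has no mass.

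\begin{remark}
Let $\lambda(\theta)=(g'(q^M)+\varphi(\theta))_+$. Then $\bm q^M(\theta)$ maximizes $J(q,\theta)-\lambda(\theta)q$ over all $q\ge0$, and $\E[\lambda(\theta)]=c'(q^M)$. The digital monopolist thus acts like a Mussa--Rosen seller whose marginal cost of serving type $\theta$ is $\lambda(\theta)$. Buyers of damaged versions are off peak and bear none of the cost.
\end{remark}

\subsection{Discussion of the argument}\label{sec:disc}

Our proof shares with that of DS the envelope formula and the comparison of marginal revenue with marginal social value. Between these two steps, DS decompose each problem into an outer and an inner maximization, prove a truncation lemma for the inner one, and analyze its value. That analysis differentiates the value on three ranges of caps using the implicit function theorem, matches the derivatives at the boundaries, and establishes concavity and continuity at zero. Inequality \eqref{eq:key}, applied at a single quality, replaces all of these steps.

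The demand-profile route also starts from the envelope formula. It then inverts an arbitrary allocation, exchanges the order of integration, optimizes a cutoff for every increment, checks that the cutoffs are ordered, chooses the cap, and inverts back. Lemma \ref{lem:key} compares two allocations directly, and its equality case identifies all optima.

\section{Extensions}\label{sec:ext}

\subsection{General model}\label{sec:gen}

Following Appendix A of DS, let $Q=[0,\overline q]$, allow a general $u$, and let the planner and the seller pay $\E[k(\bm q(\theta))]$ in addition to $c(\sup\bm q)$. The virtual surplus becomes
\[
J(q,\theta)=u(q,\theta)-k(q)-\frac{1-F(\theta)}{f(\theta)}u_2(q,\theta).
\]
The assumptions on $g$, $\varphi$, and $c$ are replaced by the following ones. The functions $u$, $k$, and $J$ are $\mathcal C^2$, and $u-k$ and $J$ are concave in $q$. The derivative $J_1$ is nondecreasing in $\theta$, and $J(\cdot,\theta)$ is strictly quasiconcave for all but countably many $\theta$. The cost $c$ is increasing, strictly convex, and differentiable, with $c'(0)<\E[J_1(0,\theta)]$. We also spell out the usual conditions behind the virtual-surplus representation from which DS start: $u$ has strictly increasing differences and $u_2\ge0$.

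Now $\bm\beta(\theta)$ is the largest maximizer of $J(\cdot,\theta)$, and $b$ is defined as before, with $\inf\emptyset=1$. Put
\[
x_K=\max\{q\in Q\setminus\{0\}\mid m_K(q)\ge c'(q)\},\qquad q^\star=x_{u-k}.
\]

\begin{proposition}\label{prop:gen}
Let $q^M=x_J$.
\begin{enumerate}
\item An allocation is monopolist if and only if it equals $\min\{\bm\gamma,q^M\}$ for a nondecreasing $\bm\gamma$ that agrees with $\bm\beta$ almost everywhere.
\item Efficient allocations exist, each has top quality $q^\star$, and $0<q^M\le q^\star$.
\item If $q^M<\overline q$, then $q^M$ is the only solution of $\int_{b(q)}^1J_1(q,\theta)\diff F(\theta)=c'(q)$. If also $u_{12}(q^M,\cdot)>0$ almost everywhere, then $q^M<q^\star$.
\end{enumerate}
\end{proposition}

The two conditions in part 3 are implicit in DS, who treat $\overline q$ as a bound that does not bind and divide by $u_{12}$. Appendix \ref{app:examples} shows that the strict inequality can fail without either one.

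\subsection{Non-regular distribution}\label{sec:iron}

Take either the model of Section \ref{sec:setup}, with $k=0$ and $\overline q=\infty$, or the general model with $u(q,\theta)=g(q)+\theta q$ and $g$ strictly concave. Drop the requirement that $\varphi$, or equivalently $J_1$, be monotone in $\theta$.

Let $H(p)=\int_0^p\varphi(F^{-1}(z))\diff z$ for $p\in[0,1]$, and let $G$ be the largest convex function below $H$. The ironed virtual value is $\overline\varphi(\theta)=G'(F(\theta))$, using the right derivative except at $1$. Let $\overline J(q,\theta)=g(q)-k(q)+\overline\varphi(\theta)q$, and let $\overline{\bm\beta}(\theta)$ be the maximizer of $\overline J(\cdot,\theta)$ on $Q$, or $\infty$ if there is none.

\begin{proposition}\label{prop:iron}
Let $q^M=x_{\overline J}$. An allocation is monopolist if and only if it equals $\min\{\bm\gamma,q^M\}$ for a nondecreasing $\bm\gamma$ that agrees with $\overline{\bm\beta}$ almost everywhere. If $q^M<\overline q$, then $q^M<q^\star$.
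\end{proposition}

DS obtain this result by adapting the generalized ironing of Toikka (2011) and analyzing the value function anew. Here it follows from Lemma \ref{lem:key} and one integration by parts.

\section{Conclusion}

A cost that depends on the top quality ties the types together through one equation: their charges must add up to marginal cost. Once that equation is solved, the allocation can be verified one type at a time. The planner, the monopolist, and the monopolist who irons differ only in the surplus from which the charges are computed.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Preliminaries}

The next lemma is the standard envelope characterization, which we prove for completeness. It applies to all the models above. In each, $u$ has strictly increasing differences and $u_2$ is continuous and nonnegative; in Section \ref{sec:model}, $u_2(q,\theta)=q$ and $k=0$.

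\begin{lemma}\label{lem:env}
An allocation is monopolist if and only if it maximizes $\Pi_J$ among nondecreasing allocations.
\end{lemma}

\begin{proof}
Given a mechanism, let $R(\theta)=u(\bm q(\theta),\theta)-t(\theta)$. The two incentive constraints between types $\theta'<\theta$ read
\begin{equation}\label{eq:ic}
\int_{\theta'}^{\theta}u_2(\bm q(\theta'),z)\diff z\le R(\theta)-R(\theta')\le\int_{\theta'}^{\theta}u_2(\bm q(\theta),z)\diff z.
\end{equation}
By strictly increasing differences, they force $\bm q$ to be nondecreasing, hence continuous almost everywhere. Sum \eqref{eq:ic} over the cells of a partition of $[0,\theta]$ and let the mesh vanish. Bounded convergence gives
\[
R(\theta)=R(0)+\int_0^\theta u_2(\bm q(z),z)\diff z.
\]
Conversely, this formula and monotonicity of $\bm q$ imply \eqref{eq:ic}, because $u_2$ is nondecreasing in quality. As $u_2\ge0$, participation amounts to $R(0)\ge0$. By Fubini's theorem, $\E[R(\theta)]=R(0)+\int_0^1u_2(\bm q(z),z)(1-F(z))\diff z$. Profit is therefore $\Pi_J(\bm q)-R(0)$, and the seller sets $R(0)=0$.
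\end{proof}

\subsection{Proofs for Section \ref{sec:model}}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\bm q\le s$. We first prove \eqref{eq:key}. If $K_1(x,\theta)>0$, concavity and the definition of $\hat{\bm q}$ give
\[
K(\bm q(\theta),\theta)\le K(x,\theta)+K_1(x,\theta)(\bm q(\theta)-x)\le K(\hat{\bm q}(\theta),\theta)+K_1(x,\theta)(s-x).
\]
If $K_1(x,\theta)\le0$, then $K(\cdot,\theta)$ is nonincreasing beyond $x$, so $\hat{\bm q}(\theta)$ maximizes it on all of $Q$, and \eqref{eq:key} holds again.

Now take $s=\sup\bm q$ and integrate:
\[
\E[K(\bm q(\theta),\theta)]-\E[K(\hat{\bm q}(\theta),\theta)]\le c'(x)(s-x)\le c(s)-c(x).
\]
Thus $\Pi_K(\bm q)\le\E[K(\hat{\bm q}(\theta),\theta)]-c(x)$. Since $c$ is increasing, every allocation that meets the two conditions in the lemma attains this bound, and $\hat{\bm q}$ is one of them. Conversely, if $\bm q$ attains the bound, then $s=x$ by strict convexity of $c$. The right side of \eqref{eq:key} is then zero, and \eqref{eq:key} must be an equality almost everywhere.
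\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
As $g'>0$, we have $m_u=g'+\E[\theta]$. The function $m_u-c'$ falls continuously and strictly from $\infty$ to $-\infty$, so it has one zero $q^\star$. The only maximizer of $u(\cdot,\theta)$ on $[0,q^\star]$ is $q^\star$. Apply Lemma \ref{lem:key} with $K=u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mon}]
\emph{Claim: the left side of \eqref{eq:cap} is $m_J(q)$.} For $q>0$, concavity implies that $\bm\beta(\theta)\ge q$ if and only if $g'(q)+\varphi(\theta)\ge0$. Hence $\bm\beta$ is nondecreasing. Since $\int_a^1\varphi\diff F=a(1-F(a))$ for every $a\in\Theta$, we also obtain
\[
m_J(q)=\int_{b(q)}^1\bigl(g'(q)+\varphi(\theta)\bigr)\diff F(\theta)=(1-F(b(q)))(g'(q)+b(q)).
\]

\emph{Claim: $m_J-c'$ has one zero, which lies in $(0,q^\star)$.} The function $m_J(q)=\E[(g'(q)+\varphi(\theta))_+]$ is continuous and nonincreasing, because $g'$ is. So $m_J-c'$ is continuous and strictly decreasing. From $\E[\varphi(\theta)]=0$, $g'>0$, and $\varphi(\theta)<\theta$ on $[0,1)$, we get
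\[
g'(q)\le m_J(q)<g'(q)+\E[\theta].
\]
The first inequality makes $m_J-c'$ positive near $0$, and the second makes it negative at $q^\star$.

\emph{Claim: the monopolist allocations are as stated.} By strict concavity, $\bm q^M(\theta)$ is the only maximizer of $J(\cdot,\theta)$ on $[0,q^M]$. By Lemma \ref{lem:key}, the maximizers of $\Pi_J$ are the allocations that never exceed $q^M$ and equal $\bm q^M$ almost everywhere. One of them, $\bm q^M$, is nondecreasing, so by Lemma \ref{lem:env} the monopolist allocations are exactly the nondecreasing ones among them. Finally, $g'(\bm q^M(\theta))=\max\{-\varphi(\theta),g'(q^M)\}$ and $\varphi(1)\ge0$, so $\bm q^M$ is continuous and $\bm q^M(1)=q^M$. Monotonicity therefore forces agreement with $\bm q^M$ on $(0,1)$ and, given the bound $q^M$, at $1$. At $0$ it permits any quality up to $\bm q^M(0)$.
\end{proof}

\subsection{Proofs for Section \ref{sec:ext}}

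Both proofs use three observations.

(a) Lemma \ref{lem:key} holds with $x=x_K$. Its proof uses the equation for $x$ only through the inequality $m_K(x)(s-x)\le c'(x)(s-x)$ for $s\in Q$. For the surpluses considered below, $m_K-c'$ is continuous and strictly decreasing. So either $m_K(x_K)=c'(x_K)$, or else $x_K=\overline q\ge s$ and $m_K(x_K)>c'(x_K)$. The inequality holds in both cases.

(b) Suppose that $m_K>c'$ near $0$ and $m_K\le m_{u-k}$. Then $x_K$ and $q^\star$ are well defined and $0<x_K\le q^\star$. If $x_K<\overline q$, then $x_K$ is the only zero of $m_K-c'$, and $m_K(x_K)=c'(x_K)>0$. If in addition $m_K(x_K)<m_{u-k}(x_K)$, then $x_K<q^\star$ by continuity.

(c) Let $\bm\beta$ be any nondecreasing function. A nondecreasing allocation $\bm q\le x$ equals $\min\{\bm\beta,x\}$ almost everywhere if and only if $\bm q=\min\{\bm\gamma,x\}$ for a nondecreasing $\bm\gamma$ that equals $\bm\beta$ almost everywhere. For ``only if,'' set $\bm\gamma=\bm q$ where $\bm q<x$, and $\bm\gamma=\max\{\bm\beta,x\}$ elsewhere. The converse is immediate.

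\begin{proof}[Proof of Proposition \ref{prop:gen}]
We have $m_J(q)\ge\E[J_1(q,\theta)]>c'(q)$ near $0$, and
\[
u_1(q,\theta)-k'(q)-J_1(q,\theta)=\frac{1-F(\theta)}{f(\theta)}u_{12}(q,\theta)\ge0.
\]
Hence $m_J(q)\le m_{u-k}(q)$, strictly so if $m_J(q)>0$ and $u_{12}(q,\cdot)>0$ almost everywhere. Observation (b) gives the inequalities in parts 2 and 3.

Let $K$ be $J$ or $u-k$, and let $q>0$. By concavity, the largest maximizer of $K(\cdot,\theta)$ is at least $q$ if and only if $K_1(q,\theta)\ge0$. This maximizer is thus nondecreasing in $\theta$, and $m_J(q)=\int_{b(q)}^1J_1(q,\theta)\diff F(\theta)$, which completes part 3. Truncated at $x_K$, the largest maximizer serves as $\hat{\bm q}$ in Lemma \ref{lem:key}, by (a). For $K=u-k$, the lemma completes part 2. For $K=J$, strict quasiconcavity makes the maximizer on $[0,q^M]$ unique for almost every type. Part 1 then follows from Lemmas \ref{lem:key} and \ref{lem:env} and (c).
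\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iron}]
The convex envelope $G$ agrees with $H$ at $0$ and $1$, is affine on every interval on which $G<H$, and has slopes between $\min\varphi$ and $\max\varphi$. So $D=(H-G)\circ F$ is nonnegative and Lipschitz, vanishes at $0$ and $1$, and has $D'=(\varphi-\overline\varphi)f$ almost everywhere. For a nondecreasing $y\colon\Theta\to\mathbb R$, integration by parts yields
\begin{equation}\label{eq:iron}
\E[(\overline\varphi(\theta)-\varphi(\theta))y(\theta)]=\int_\Theta D\diff y\ge0.
\end{equation}
The integral is zero if $y$ is a function of $\overline\varphi$, because $\overline\varphi$ is constant on each component of the open set $\{D>0\}$.

\emph{Claim: $q^M$ is well defined, and $q^M<q^\star$ if $q^M<\overline q$.} Taking $y=1$ gives $m_{\overline J}(q)\ge\E[\overline J_1(q,\theta)]=\E[J_1(q,\theta)]$, which exceeds $c'(q)$ near $0$. Taking for $y$ the indicator of $A=\{\theta\mid\overline J_1(q,\theta)>0\}$ gives
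\[
m_{\overline J}(q)=\int_A\bigl(g'(q)-k'(q)+\varphi(\theta)\bigr)\diff F\le\int_A\bigl(g'(q)-k'(q)+\theta\bigr)\diff F\le m_{u-k}(q).
\]
If $m_{\overline J}(q)>0$, then $A$ has positive mass and the first inequality is strict. Apply (b).

\emph{Claim: the monopolist allocations are as stated.} Let $\hat{\bm q}=\min\{\overline{\bm\beta},q^M\}$. It is a nondecreasing function of $\overline\varphi$, and $\hat{\bm q}(\theta)$ is the only maximizer of $\overline J(\cdot,\theta)$ on $[0,q^M]$. By \eqref{eq:iron}, Lemma \ref{lem:key}, and (a), every nondecreasing allocation $\bm q$ satisfies
\[
\Pi_J(\bm q)\le\Pi_{\overline J}(\bm q)\le\Pi_{\overline J}(\hat{\bm q})=\Pi_J(\hat{\bm q}).
\]
By Lemma \ref{lem:key}, equality throughout requires that $\bm q\le q^M$ and that $\bm q=\hat{\bm q}$ almost everywhere. Conversely, such a $\bm q$ has $\sup\bm q=\sup\hat{\bm q}=q^M$ by the same lemma, so $\Pi_J(\bm q)=\Pi_J(\hat{\bm q})$. Lemma \ref{lem:env} and (c) finish the proof.
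\end{proof}

\section{Supplementary material}

\subsection{The value of a cap}

The value function of DS plays no role above, but its properties follow from \eqref{eq:key}. Let $V(x)$ be the largest expected virtual surplus of a nondecreasing allocation bounded by $x$. Let $K=J$, or $K=\overline J$ in the non-regular case. Then $V(x)=\E[\max_{q\le x}K(q,\theta)]$, using \eqref{eq:iron} in the second case. Inequality \eqref{eq:key} does not depend on the equation for $x$, so
\[
V(s)-V(x)\le m_K(x)(s-x)\quad\text{for all }s,x\in Q\text{ with }x>0.
\]
At $x=q^M$, observation (a) and strict convexity of $c$ show that $q^M$ is the only maximizer of $V-c$. Our cap is therefore the one defined in DS.

Exchanging $s$ and $x$ and using continuity of $m_K$ gives $V'=m_K$ at positive qualities. So $V$ is continuously differentiable there even without regularity, and the kink suggested informally in Section 2.3 of DS does not arise. An ironed interval of types joins the top bunch exactly when its charge is zero.

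\subsection{On the conditions for strict underinvestment}\label{app:examples}

Let types be uniform and $k=0$. Both examples below satisfy the assumptions of Section \ref{sec:gen}, as well as the further condition $\E[J_1(\overline q,\theta)]<c'(\overline q)$ imposed by DS.

First, let $u(q,\theta)=(\theta+\frac12)q$, $c(q)=q^2/2$, and $\overline q=\frac{11}{20}$. Then $u_{12}=1$ and $J_1=2\theta-\frac12$, so $\E[J_1]=\frac12<c'(\overline q)<\frac9{16}=m_J(\overline q)$. Hence $q^M=q^\star=\overline q$.

Second, let $u(q,\theta)=4q-q^2+\theta((q-1)^3+1)/3$, $c(q)=q^2$, and $\overline q=2$. Both $u$ and $J$ are strictly concave in $q$ and have strictly increasing differences, and $\E[J_1(q,\theta)]-c'(q)=4-4q$. At $q=1$ we have $u_{12}=0$ and $u_1=J_1=2=c'(1)$ for every type. Hence $q^M=q^\star=1<\overline q$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
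\item Boiteux, M. (1960), ``Peak-load pricing.'' \emph{Journal of Business}, 33, 157--179.
\item Chellappa, R. K. and A. Mehra (2018), ``Cost drivers of versioning: Pricing and product line strategies for information goods.'' \emph{Management Science}, 64, 2164--2180.
\item Chen, Y.-J. and S. Seshadri (2007), ``Product development and pricing strategy for information goods under heterogeneous outside opportunities.'' \emph{Information Systems Research}, 18, 150--172.
\item Cornelli, F. (1996), ``Optimal selling procedures with fixed costs.'' \emph{Journal of Economic Theory}, 71, 1--30.
\item Dall'Ara, P. and E. Sartori (2026), ``Screening in digital monopolies.'' arXiv:2602.13014.
\item Deneckere, R. J. and R. P. McAfee (1996), ``Damaged goods.'' \emph{Journal of Economics \& Management Strategy}, 5, 149--174.
\item Goldman, M. B., H. E. Leland, and D. S. Sibley (1984), ``Optimal nonuniform prices.'' \emph{Review of Economic Studies}, 51, 305--319.
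\item Liu, Y., M. Ma, and M. Xiao (2026), ``Two-sided screening in quality-differentiated markets.'' arXiv:2611.06097.
\item Meisner, V. and P. Pillath (2024), ``Monetizing digital content with network effects: A mechanism-design approach.'' arXiv:2408.15196.
\item Mussa, M. and S. Rosen (1978), ``Monopoly and product quality.'' \emph{Journal of Economic Theory}, 18, 301--317.
\item Myerson, R. B. (1981), ``Optimal auction design.'' \emph{Mathematics of Operations Research}, 6, 58--73.
\item Samuelson, P. A. (1954), ``The pure theory of public expenditure.'' \emph{Review of Economics and Statistics}, 36, 387--389.
\item Sartori, E. (2018), ``Competitive provision of digital goods.'' Working paper.
\item Steiner, P. O. (1957), ``Peak loads and efficient pricing.'' \emph{Quarterly Journal of Economics}, 71, 585--610.
\item Toikka, J. (2011), ``Ironing without control.'' \emph{Journal of Economic Theory}, 146, 2510--2526.
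\item Wilson, R. B. (1993), \emph{Nonlinear Pricing}. Oxford University Press.
\item Yang, F. (2026), ``Screening frontiers.'' arXiv:2602.20087.
\end{list}

\end{document}
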